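\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\D{{\cal D}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\M{{\cal M}}
\def\W{{\cal W}}
\def\V{{\cal V}}
\def\Sol{{\cal S}}
\def\bH{{\bf H}}
\def\Im{{\mathrm{Im}\,}}
\def\Re{{\mathrm{Re}\,}}
\def\Ker{{\mathrm{Ker}\,}}
\def\End{{\mathrm{End}\,}}
\def\tr{{\mathrm{tr}\,}}
\def\vol{{\mathrm{vol}}}
\def\Area{{\mathrm{Area}}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Conformal invariance and the area of the spectral curves of tori in the $n$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Weierstrass representation assigns a periodic Dirac operator to a torus in $\R^3$ or $\R^4$, and the Floquet multipliers of this operator at zero energy form a complex curve \cite{T1,T2}. Grinevich and Taimanov \cite{GT} proved that a conformal transformation of $\bar{\R}^4$ does not change the multipliers, provided that the image of the torus avoids infinity. We remove the restriction on the dimension as well as this proviso, and prove that

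\begin{itemize}
\item
for every $n\geq 3$, all conformal transformations of $\bar{\R}^n$ preserve the multipliers of every immersed torus together with their multiplicities, and no other diffeomorphisms have this property
\end{itemize}

\noindent (see Theorem \ref{inv} and Corollaries \ref{mult} and \ref{converse}). If the torus passes through infinity, a boundary condition is imposed at its ends.

For $n=3$ the invariance was conjectured by Taimanov and established by Grinevich and Schmidt \cite{GS}. After \cite{GT}, Bohle, Leschke, Pedit, and Pinkall developed a M\"obius invariant theory of the curve for tori in $S^4$ \cite{BLPP,BPP}. Inversions of $\R^3$ and $\R^4$ were identified with Moutard transformations in \cite{T3,MT}, and the boundary conditions for minimal tori with planar ends in $\R^3$ were found in \cite{BT}. These works concern $n\leq 4$. For arbitrary $n$ we use the submanifold Dirac operator (see \cite{Bar}, and \cite{Mo} for related holomorphic structures). Our proof of the invariance carries the prolongation construction of \cite{BLPP} over to Clifford modules.

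The harder question is whether the invariant so obtained is a curve and whether it still gives the Willmore functional $\W=\int|\bH|^2d\vol$. For $n\leq4$ and trivial normal bundle, $\W$ is read from the asymptotics of the curve \cite{GS,Sch,BPP}. In general the answer involves the complexified normal bundle $N_\C$, regarded as a holomorphic bundle. Put $r=2^{[n/2]-1}$. We show that

\begin{itemize}
\item
the renormalized area of the multiplier curve equals $r\W-4\pi m$, where $m\in\{0,1,2,\dots,\infty\}$ vanishes if and only if $N_\C$ is semistable
\end{itemize}

\noindent (see Theorem \ref{area}; the value $m=\infty$ includes the case when every character is a multiplier). For $n\geq5$ semistability holds on an open dense set of immersions.

For $n=4$ there are only two possibilities: either $m=0$ or the multipliers do not form a curve. One might expect the same for all $n$, so that every multiplier curve would have renormalized area $r\W$. This is false:

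\begin{itemize}
\item
every torus in $\R^5$ is a $C^1$-limit of tori with $m=2$
\end{itemize}

\noindent (see Theorem \ref{defect}).

It was also discovered in \cite{GT} that a conformal transformation may glue together points of the spectral curve. Theorem \ref{inv} expresses this effect exactly through the point which is sent to infinity. We derive a gluing rule from it (Corollary \ref{glue}) and show that

\begin{itemize}
\item
a single conformal transformation of $\bar\R^4$ can glue arbitrarily many points of a smooth spectral curve into one
\end{itemize}

\noindent (see \S \ref{ex2}).

\section{The Dirac operator and the spectral curve}

\subsection{The Dirac operator of a torus in $\R^n$}

Let $S$ be an irreducible complex module over the Clifford algebra of $\R^n$, in which $x\cdot x=-|x|^2$. It has dimension $2r$ and a Hermitian product for which vectors are skew-Hermitian. There is an invertible antilinear map $J:S\to S$ which either commutes with all $x\in\R^n$ or anticommutes with all of them.

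Let $f:T=\C/\Lambda\to\R^n$ be a smooth conformal immersion with metric $e^{2\alpha}dzd\bar z$ and mean curvature vector $\bH=2e^{-2\alpha}f_{z\bar z}$. We scale $z$ so that the flat area of $T$ is $\pi$. As operators on $S$,
$$
f_z^2=f_{\bar z}^2=0,\qquad f_zf_{\bar z}+f_{\bar z}f_z=-e^{2\alpha},\qquad f_z^\ast=-f_{\bar z}.
$$
Hence $P=-e^{-2\alpha}f_{\bar z}f_z$ and $Q=-e^{-2\alpha}f_zf_{\bar z}$ are complementary orthogonal projections onto the bundles
$$
E=\Im f_{\bar z}=\Ker f_{\bar z},\qquad E'=\Im f_z=\Ker f_z .
$$
The map $e^{-\alpha}f_z:E\to E'$ is an isometry, so both bundles have rank $r$ and degree $0$. Multiplication by a normal vector preserves them.

{\sl The Dirac operator} of $f$ acts on $S$-valued functions by
$$
\D=P\bar\partial+Q\partial .
$$
Since $df\wedge d\psi=(f_z\psi_{\bar z}-f_{\bar z}\psi_z)\,dz\wedge d\bar z$, we have
\beq\label{wedge}
\D\psi=0\quad\Longleftrightarrow\quad df\wedge d\psi=0.
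\eeq
We give $E$ and $E'$ the connections $Pd$ and $Qd$. Differentiating the identity $f_{\bar z}\psi=0$, valid for sections of $E$, we find that on $E\oplus E'$
\beq\label{block}
\D=\begin{pmatrix}\bar\partial_E&-B^\ast\\ B&\partial_{E'}\end{pmatrix},
\qquad B=\frac12 f_z\bH,\qquad B^\ast B=\frac14e^{2\alpha}|\bH|^2 .
\eeq
Thus $\D$ is elliptic of index $0$.

For even $n$ the splitting $S=S^+\oplus S^-$ gives $\D=\D^+\oplus\D^-$. Let us check that for $n=4$ these are the two operators of \cite{GT}. A vector $x$ acts from $S^+$ to $S^-$ by the matrix
\beq\label{quat}
{\bf x}=\begin{pmatrix}x^3-ix^4&i(x^1+ix^2)\\ i(x^1-ix^2)&x^3+ix^4\end{pmatrix},
\eeq
and from $S^-$ to $S^+$ by $-{\bf x}^\ast$. The Weierstrass formulas of \cite{GT} read
$$
{\bf f}_z=\binom{\bar\Phi_2}{-\Phi_1}(\Psi_1,-\bar\Psi_2),\qquad
{\bf f}_{\bar z}=\binom{\bar\Phi_1}{\Phi_2}(\Psi_2,\bar\Psi_1).
$$
The two rows form an invertible matrix $G$ whose columns solve the Dirac equation of \cite{GT}. By the Leibniz rule, $G\psi$ solves that equation exactly when $\D^+\psi=0$. So the multipliers differ only by the fixed multiplier $\hat\kappa$ of $G$. In the same way $\D^-$ corresponds to the operator $\D^\vee$ of \cite{GT}.

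\subsection{The spectral curve}

Let $X$ be the group of characters $\kappa:\Lambda\to\C^\ast$. We write $\kappa(\gamma)=e^{\lambda\gamma+\mu\bar\gamma}$. Then $X$ is the quotient of $\C^2$ by the vectors $(\nu,-\bar\nu)$, $\nu\in\Lambda^\ast$, where $\Lambda^\ast$ consists of those $\nu$ for which $e_\nu=e^{\nu z-\bar\nu\bar z}$ is periodic. This lattice has covolume $\pi$. We give $X$ the metric $|d\lambda|^2+|d\mu|^2$. The function
$$
t=\lambda+\bar\mu
$$
is well defined on $X$, and $|\kappa(\gamma)|=e^{\Re t\gamma}$.

Denote by $\Sol=\Sol(f)$ the space of all solutions of (\ref{wedge}) on $\C$. The lattice acts on it by shifts $\tau_\gamma$. Let $\Sol_\kappa$ be the generalized eigenspace of this action with character $\kappa$. It consists of the solutions which are finite sums
$$
e^{\lambda z+\mu\bar z}\sum z^a\bar z^b\psi_{ab}(z)
$$
with periodic $\psi_{ab}$. We call $\kappa$ a {\sl multiplier} if $\Sol_\kappa\neq0$, that is, if there is a nonzero solution with $\tau_\gamma\psi=\kappa(\gamma)\psi$. The space $\Sol_\kappa$ and its algebraic dual $\Sol_\kappa^\ast$ are modules over the ring ${\cal O}_\kappa$ of formal power series at $\kappa\in X$, the function $e^{\lambda\gamma+\mu\bar\gamma}$ acting as $\tau_\gamma$.

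Consider the operators $\D(\lambda,\mu)=\D+\mu P+\lambda Q:H^1(T)\to L^2(T)$. Near any point of $\C^2$ there is a fixed operator $\Pi$ of finite rank such that $\D(\lambda,\mu)+\Pi$ is invertible. Omitting the arguments, we have
\beq\label{M}
\D=\bigl(1-\Pi(\D+\Pi)^{-1}\bigr)(\D+\Pi),\qquad
M:=\bigl(1-\Pi(\D+\Pi)^{-1}\bigr)\big|_{\Im\Pi}.
\eeq
Here $M$ is a finite holomorphic matrix.

\begin{lemma}\label{fitting}
The module $\Sol_\kappa^\ast$ is the cokernel of $M^\top$ over ${\cal O}_\kappa$. Hence it determines the germ of $\det M$ up to a unit.
\end{lemma}

{\it Proof}. Let $\kappa=(\lambda_0,\mu_0)$, and let $\lambda-\lambda_0$ and $\mu-\mu_0$ act on $\C[z,\bar z]$ as $\partial$ and $\bar\partial$. Then $\Sol_\kappa$ is the kernel of $\D(\lambda,\mu)$ on $\C[z,\bar z]\otimes H^1(T)$. The first factor in (\ref{M}) is block triangular, so $\D(\lambda,\mu)$ differs from $M\oplus1$ by invertible holomorphic factors. Therefore $\Sol_\kappa$ is the kernel of $M$ on vectors of polynomials. The dual of $\C[z,\bar z]$ is ${\cal O}_\kappa$, which gives the first assertion. The second holds because $\det M$ generates the zeroth Fitting ideal of the cokernel.

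\medskip
The {\sl multiplier set} $\M=\M(f)$ is given by the local equations $\det M=0$. It contains $\kappa=1$, since constants are solutions. Either $\M=X$, or $\M$ is a curve whose components carry multiplicities.

If $\M$ is a curve without multiple components, {\sl the spectral curve} $\Gamma$ is the partial normalization of $\M$ whose completed ring of functions over $\kappa$ is $\End\Sol^\ast_\kappa$ (cf.\ \cite{Sch,KLSS}). When the Floquet functions form a line bundle on a partial normalization, as in \cite{GT}, this definition returns that curve. The same definitions apply to $\D^\pm$ when their indices vanish.

We also admit conformal immersions $f:T\to\bar\R^n=\R^n\cup\{\infty\}$. The points of $f^{-1}(\infty)$ are called ends. In this case $\Sol(f)$ consists of the solutions outside the ends which satisfy
\beq\label{end}
\psi_z\to0,\quad\psi_{\bar z}\to0\qquad\mbox{at every end.}
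\eeq
Multipliers are defined as before, and multiplicities are defined by the Fitting ideals of $\Sol^\ast_\kappa$ for $\kappa\neq1$. Theorem \ref{inv} shows that this makes sense.

\subsection{The normal bundle}

The $(0,1)$-part of the normal connection makes $N_\C$ a holomorphic bundle of degree $0$. A holomorphic bundle $F$ of degree $0$ is {\sl semistable} if it has no holomorphic subbundle of positive degree. On a torus the semistable bundles of degree $0$ are exactly the successive extensions of line bundles of degree $0$ \cite{At}. So they are closed under tensor products, duals, and direct summands. Moreover, $F$ is semistable if and only if $\bar\partial_F+\mu$ is invertible for some $\mu\in\C$. Indeed, a generic twist of such an extension has no sections, whereas every twist of a subbundle of positive degree has sections by the Riemann--Roch theorem.

\begin{lemma}\label{EN}
The bundle $E$ is semistable if and only if $N_\C$ is.
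\end{lemma}

{\it Proof}. Tangent vectors interchange $E$ and $E'$, so the multiplication of sections of $E$ by normal vectors is compatible with the connections. By its rank, $E$ is a bundle of irreducible modules over the Clifford algebras of $N$. Therefore $N_\C$ is a parallel subbundle of $\End E$, and $\End E$ is a parallel quotient of a sum of tensor powers of $N_\C$. The connections are unitary, so in both cases we get holomorphic direct summands. Thus $N_\C$ and $\End E$ are semistable simultaneously. If $E$ is semistable, so is $\End E$. If $F\subset E$ has positive degree, so does $F\otimes E^\ast\subset\End E$.

\medskip
A flat normal bundle is semistable, being a sum of flat line bundles. This covers all tori in three-dimensional subspaces. For $n=4$ semistability means that the normal Euler number vanishes. Otherwise the summands $E\cap S^\pm$ have opposite nonzero degrees, one of the operators $\D^\pm$ has positive index, and $\M=X$.

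\begin{lemma}\label{generic}
The immersions $(\R/2\pi\Z)^2\to\R^n$ with semistable $N_\C$ form an open set in the $C^\infty$-topology. For $n\geq5$ it is dense.
\end{lemma}

{\it Proof}. Let $\nabla^f$ be the sum of the tangent and normal connections on the trivial bundle $\C^n$, and let $Y$ be the $(0,1)$-part of the first coordinate vector field for the metric of $f$. The complexified tangent bundle is a sum of line bundles of degree $0$. So $N_\C$ is semistable exactly when $\nabla^f_Y+\omega(Y):H^1\to L^2$ is invertible for some constant complex $1$-form $\omega$. This condition is open.

Along a straight segment of immersions this operator of index $0$ depends analytically on the parameter. If one point of the segment is semistable, then all but finitely many are. Taking convex neighborhoods, we see that the closure of the semistable set is open. It is nonempty. For $n\geq5$ the space of immersions is connected by general position, since the $n\times2$ matrices of rank less than $2$ have codimension $n-1>3$. This proves density.

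\section{Proof of the conformal invariance}

Put $V=S\oplus S$ and assign to each $p\in\bar\R^n$ the subspace
$$
V_p=\{(ps,s):s\in S\}\quad(p\in\R^n),\qquad V_\infty=S\oplus0 .
$$
Every conformal transformation $g$ lifts to a linear automorphism $\hat g$ of $V$ with $\hat gV_p=V_{g(p)}$, its classical Vahlen matrix. For the generators $x+c$, $\rho x$, $exe$ (the reflection along a unit vector $e$), and $x/|x|^2$, the lifts send $(s_1,s_2)$ to
$$
(s_1+cs_2,s_2),\qquad(\rho s_1,s_2),\qquad(es_1,-es_2),\qquad(-s_2,s_1).
$$
For even $n$ the first two preserve the subspaces $V^\pm=S^\mp\oplus S^\pm$, and the last two interchange them.

Let $\V(f)$ be the space of smooth maps $\Psi:\C\to V$ whose differential at each point $z$ takes values in $V_{f(z)}$. It contains $V$ as the constants, and
\beq\label{cov}
\V(g\circ f)=\hat g\,\V(f).
\eeq
We denote the generalized eigenspaces of shifts in $\V(f)$ by $\V_\kappa$.

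\begin{theorem}\label{inv}
Let $f:T\to\bar\R^n$ be a conformal immersion, let $g$ be any conformal transformation of $\bar\R^n$, and put $p=g^{-1}(\infty)$. Then there is an isomorphism $\Sol(g\circ f)\cong\V(f)/V_p$ commuting with shifts. In particular,
$$
\Sol_\kappa(g\circ f)\cong\V_\kappa\quad\mbox{for }\kappa\neq1,\qquad
\Sol_1(g\circ f)\cong\V_1/V_p .
$$
If $n$ is even and $g$ preserves orientation, this holds for $\D^+$ and $\D^-$ separately, with $V$ replaced by $V^+$ and $V^-$.
\end{theorem}

{\it Proof}. By (\ref{cov}) it suffices to show that $(\psi',\psi)\mapsto\psi$ maps $\V(f)$ onto $\Sol(f)$ with kernel $V_\infty$.

An element of $\V(f)$ satisfies $d\psi'=f\,d\psi$ outside the ends and $d\psi=0$ at the ends. This implies (\ref{wedge}) and (\ref{end}). If $\psi=0$, then $\psi'$ is constant.

Conversely, let $\psi\in\Sol(f)$. By (\ref{wedge}) the form $\beta=f\,d\psi$ is closed outside the ends. Near an end $z=0$ the Clifford inverse $h=-f/|f|^2$ of $f$ is a smooth conformal immersion with $h(0)=0$. From $d\psi=h\beta$ we get $dh\wedge\beta=0$. This means that $\beta=P\varphi\,dz+Q\varphi\,d\bar z$, where $P$ and $Q$ are the projections for $h$. The condition $d\beta=0$ becomes
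$$
\bar\partial(P\varphi)-\partial(Q\varphi)=0,
$$
an elliptic system whose coefficients are smooth at $0$. By (\ref{end}), $\varphi=o(1/|z|)$. A cutoff at $|z|\sim\varepsilon$ therefore produces an error which is $o(1)$ in $L^1$. So $\varphi$ is a weak solution across $0$, and hence is smooth.

Thus $(\beta,d\psi)$ extends to a smooth closed form on $\C$ with values in $V_f$. A suitable primitive of it is a preimage of $\psi$.

Finally, every element of $\Sol_\kappa$ lies in a finite-dimensional subspace invariant under shifts. The preimage of this subspace is finite-dimensional and splits into generalized eigenspaces. This gives the assertion on $\Sol_\kappa$. For even $n$ all the maps used respect the splitting of $V$.

\medskip
Since $\kappa=1$ is always a multiplier, and a curve with multiplicities is determined by its restriction to $X\setminus\{1\}$, Lemma \ref{fitting} gives

\begin{corollary}\label{mult}
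For every conformal transformation $g$ of $\bar\R^n$ we have $\M(g\circ f)=\M(f)$, with the same multiplicities. The spectral curve can change only over $\kappa=1$.
\end{corollary}

In the next statement the operator is $\D$, or else $\D^\pm$ with $g$ preserving orientation.

\begin{corollary}\label{glue}
Suppose that $\V_1^\ast\cong\bigoplus_{a=1}^d\C[[s_a]]$ is the sum of the local rings of $d$ distinct smooth branches of $\M$ at $\kappa=1$. The evaluations at $s_a=0$ identify the periodic elements of $\V_1$ with $\C^d$, so that $V_p\subset\C^d$. Then the ring of the spectral curve of $g\circ f$ over $\kappa=1$ is
$$
\bigl\{(h_1,\dots,h_d):\ h_a\in\C[[s_a]],\ \ \mathrm{diag}(h_1(0),\dots,h_d(0))\,V_p\subset V_p\bigr\}.
$$
Thus the $d$ points are glued according to the finest decomposition of $\C^d$ into coordinate subspaces which also decomposes $V_p$.
\end{corollary}

{\it Proof}. By Theorem \ref{inv}, $\Sol_1^\ast(g\circ f)$ consists of those $(c_a)$ for which $(c_a(0))$ annihilates $V_p$. This submodule has finite codimension, so its endomorphisms are multiplications by tuples of Laurent series $h_a$. These have no poles, because all their powers preserve the submodule. Such a tuple is an endomorphism exactly when $\mathrm{diag}(h_a(0))$ preserves the annihilator of $V_p$, or equivalently $V_p$.

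\section{The area of the multiplier curve and the Willmore functional}

If $\M$ is a curve, let $\Area(\rho)$ be the area of $\M\cap\{|t|\leq\rho\}$ in $X$, counted with multiplicities.

\begin{theorem}\label{area}
For every immersed torus in $\R^n$, $n\geq3$, there is a number $m\in\{0,1,2,\dots,\infty\}$ with the following properties.
\begin{enumerate}
\item $m=0$ if and only if $N_\C$ is semistable.
\item If $m<\infty$, then $\M$ is a curve and, as $R\to\infty$,
\beq\label{main}
\int_1^R\bigl(\Area(\rho)-2\pi r\rho^2\bigr)\frac{d\rho}{\rho}=(r\W-4\pi m)\log R+O(1).
\eeq
\item If $m=\infty$, then either $\M=X$ or the integral in (\ref{main}), divided by $\log R$, tends to $-\infty$.
\end{enumerate}
\end{theorem}

The coefficient of $\log R$ is what we call the renormalized area. To compute it we construct a global potential for the divisor $\M$ and find its asymptotics.

\subsection{The regularized determinant}

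Choose unitary trivializations of $E$ and $E'$. Then $\D(\lambda,\mu)=\D_0+U$, where
$$
\D_0=\begin{pmatrix}\bar\partial+\mu&0\\0&\partial+\lambda\end{pmatrix},\qquad
U=\begin{pmatrix}U_1&-B^\ast\\B&U_2\end{pmatrix},
$$
and $U$ is a smooth periodic matrix. Write $B=\sum B_\nu e_\nu$. By (\ref{block}), the Hilbert--Schmidt norms of the coefficients satisfy
\beq\label{pars}
\sum\|B_\nu\|^2=\frac{r\W}{4\pi}.
\eeq
On the harmonic $e_\nu$ the blocks of $\D_0$ act as $\mu-\bar\nu$ and $\lambda+\nu$. Let $Z\subset\C^2$ be the union of the lines on which these functions vanish. Outside $Z$ the operator $K=U\D_0^{-1}$ belongs to the Schatten class $\mathfrak S_3$.

We use the regularized determinant $\det_3(1+K)=\prod(1+x)e^{-x+x^2/2}$, where $x$ runs over the eigenvalues of $K$. It is holomorphic on $\mathfrak S_3$, and $\sum|x|^3\leq\|K\|_3^3$ \cite{Si}. If $1+K$ is the product, in either order, of $1+K'$ and $1+F$, with $F$ of finite rank, then
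\beq\label{prod}
{\det}_3(1+K)=\det(1+F)\,{\det}_3(1+K')\,\exp\tr\Bigl(K'-K+\frac{K^2-K'^2}{2}\Bigr).
\eeq
This is clear for $K'$ of finite rank and follows in general by continuity. Conjugation by $e_\nu$ shows that $\det_3(1+U\D_0^{-1})$ descends to $X$.

\begin{lemma}\label{pot}
If $\M\neq X$, there is a function $w:X\to[-\infty,\infty)$ such that $w-\log|\det M|$ is locally pluriharmonic and, at any fixed positive distance from $Z$,
$$
w=\frac r2|t|^2+\frac{r\W}{2\pi}\log(1+|t|)+\log|{\det}_3(1+K)|+O(1).
$$
\end{lemma}

{\it Proof}. The series
$$
\phi(\lambda,\mu)=\sum_{\nu\in\Lambda^\ast}\left(\frac1{(\mu-\bar\nu)(\lambda+\nu)}+\frac1{1+|\nu|^2}\right)
$$
converges absolutely outside $Z$. It descends to $X$, because a shift of the index changes the sum of $(1+|\nu|^2)^{-1}$ over a large disc by $o(1)$. At a fixed distance from $Z$ we have
\beq\label{phi}
\phi=2\log(1+|t|)+O(1).
\eeq
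To see this we may assume that $\mu$ is bounded and $|t|\geq1$. Put $\zeta=\nu-\bar\mu$ and compare the sum with
$$
\frac1\pi\int_\C\left(\frac1{1+|\zeta|^2}-\frac1{\bar\zeta(\zeta+t)}\right)d^2\zeta=2\log|t|.
$$
The integral is found by averaging the second fraction over circles, which gives $0$ for $|\zeta|<|t|$ and $|\zeta|^{-2}$ for $|\zeta|>|t|$. The lattice cells near $0$ and $-t$ contribute $O(1)$ to both expressions. Elsewhere the gradient of the integrand is $O(|\zeta|^{-3}+|\zeta+t|^{-3})$, so the total error is bounded. This proves (\ref{phi}).

The coefficients $B_\nu$ decay rapidly, and $\log(1+|t+\nu|)$ differs from $\log(1+|t|)$ by at most $\log(1+|\nu|)$. So (\ref{pars}) and (\ref{phi}) give
\beq\label{Theta}
\Theta:=\sum_{\nu'}\|B_{\nu'}\|^2\phi(\lambda+\nu',\mu)=\frac{r\W}{2\pi}\log(1+|t|)+O(1).
\eeq

We now find the singularity of $\det_3(1+K)$ near a given point of $\C^2$. Let $\Pi_0$ be the orthogonal projection onto the kernel of $\D_0$ at that point. Put $G_0=\D_0^{-1}\Pi_0$ and $G_1=\D_0^{-1}(1-\Pi_0)$; the latter is holomorphic near the point. Define $K'$ by $1+K'=\D(\lambda,\mu)(G_1+\Pi_0)$. Then $K'-UG_1$ is holomorphic and of finite rank, and
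$$
1+K=(1+K')(1-\Pi_0+G_0).
$$
By (\ref{M}) and (\ref{prod}), $\det_3(1+K')$ is $\det M$ times a holomorphic unit. A second application of (\ref{prod}) shows that, up to such a unit, $\det_3(1+K)$ equals
$$
\det M\cdot\det\bigl(G_0|_{\Im\Pi_0}\bigr)\cdot
\exp\tr\Bigl(-UG_0+UG_0UG_1+\frac12(UG_0)^2\Bigr).
$$
As $G_0$ and $G_1$ are block diagonal, the trace splits into terms containing $B$, terms containing $U_1$, and terms containing $U_2$. The first give
$$
-\sum\frac{\|B_{\nu'}\|^2}{(\mu-\bar\nu)(\lambda+\nu+\nu')},
$$
summed over the pairs $(\nu,\nu')$ for which the denominator vanishes at the given point. Adding $\Theta$ to this sum yields a holomorphic function.

The terms with $U_1$ occur only if the point lies on a line $\mu=\bar\nu$. They form a meromorphic function of $\mu-\bar\nu$ which is the same for all $\nu$. Let $p_1$ be its principal part. On the same line $\det G_0$ contributes the factor $(\mu-\bar\nu)^{-r}$. Choose a function $w_1(\mu)$, periodic for the lattice of all $\bar\nu$, such that $\Delta w_1=-2r$ outside the lattice and $w_1-r\log|\mu|+\Re p_1(\mu)$ is smooth at $0$. This is a Poisson equation on a torus of area $\pi$. Its right-hand side is $2\pi r\delta-2r$ plus derivatives of $\delta$ and has integral zero, so it is solvable. Construct $w_2(\lambda)$ from $U_2$ in the same way, and put
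$$
w=\log|{\det}_3(1+K)|+\Re\Theta+w_1(\mu)+w_2(\lambda)+\frac r2|t|^2 .
$$
All singularities except that of $\log|\det M|$ cancel. Since $|t|^2-|\lambda|^2-|\mu|^2$ is pluriharmonic, so is $w-\log|\det M|$. The estimate follows from (\ref{Theta}).

\subsection{Large multipliers}

Fix $(\lambda_0,\mu_0)\in\C^2$. Choose operators $\Pi_1$, $\Pi_2$ of finite rank with smooth kernels such that $\bar\partial_E+\mu+\Pi_1$ and $\partial_{E'}+\lambda+\Pi_2$ are invertible on a closed bidisc $\Omega$ centered at this point. We take $\Omega$ so that its distinguished boundary avoids $Z$. Introduce the formal series in $\eta^{-1}$
\beq\label{formal}
\begin{split}
{\cal L}&=\bar\partial_E+\mu+\sum_{j\geq0}(-1)^j\eta^{-j-1}B^\ast(\partial_{E'}+\lambda)^jB,\\
M_1&=\bigl(1-\Pi_1({\cal L}+\Pi_1)^{-1}\bigr)\big|_{\Im\Pi_1}.
\end{split}
\eeq
Define $M_2$ likewise from $\Pi_2$ and $\partial_{E'}+\lambda+\sum(-1)^j\bar\eta^{-j-1}B(\bar\partial_E+\mu)^jB^\ast$. The coefficients of $M_1$ and $M_2$ are holomorphic on $\Omega$. Let $m_i\leq\infty$ be the index of the first coefficient of $\det M_i$ which does not vanish identically.

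\begin{lemma}\label{asym}
For large $\eta\in\Lambda^\ast$ there is a holomorphic function $F_\eta(\lambda,\mu)$ on $\Omega$ which is a local equation of $\M$ at $(\lambda+\eta,\mu)$ and has the following properties.
\begin{enumerate}
\item On the distinguished boundary, $|\det_3(1+K)(\lambda+\eta,\mu)|=e^{O(1)}|F_\eta|$.
\item If $m_1+m_2<\infty$, then $\eta^{m_1}\bar\eta^{m_2}F_\eta$ converges uniformly, as $\eta\to\infty$, to a holomorphic function which is not identically zero. Otherwise $F_\eta=O(|\eta|^{-j})$ for all $j$.
\end{enumerate}
\end{lemma}

{\it Proof}. Conjugation by $\mathrm{diag}(1,e_\eta)$ takes $\D(\lambda+\eta,\mu)$ to
$$
\D_\eta=\begin{pmatrix}\bar\partial_E+\mu&0\\0&\partial_{E'}+\lambda\end{pmatrix}+C_\eta,\qquad
C_\eta=\begin{pmatrix}0&-e_{-\eta}B^\ast\\e_\eta B&0\end{pmatrix},
$$
and takes $\D_0(\lambda+\eta,\mu)$ to $\D_0(\lambda,\mu)$. Let $\Pi=\Pi_1\oplus\Pi_2$ and $G=(\D_\eta-C_\eta+\Pi)^{-1}$. The operator $G$ does not depend on $\eta$ and maps $H^s$ to $H^{s+1}$. Multiplication by $e_{\pm\eta}$ has norm $O(1/|\eta|)$ from $H^1$ to $H^{-1}$, because $(1+|\nu|)(1+|\nu\pm\eta|)\geq|\eta|$. Hence on $L^2$ the operator $C_\eta G$ is uniformly bounded and its square is $O(1/|\eta|)$. Therefore
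$$
(\D_\eta+\Pi)^{-1}=G(1-C_\eta G)\bigl(1-(C_\eta G)^2\bigr)^{-1}
$$
exists for large $\eta$ and is uniformly bounded from $L^2$ to $H^1$. Let $M_\eta$ be the matrix (\ref{M}) for $\D_\eta$ and $\Pi$, and put $F_\eta=\det M_\eta$.

Put $1+K'=(\D_\eta+\Pi)\D_0^{-1}$. On the distinguished boundary, $\|K'\|_3$ and $\|(1+K')^{-1}\|$ are bounded. By the product formula, $|\det_3(1+K')|$ is bounded above and away from zero. Now (\ref{M}) and (\ref{prod}) give the first assertion, since the operator under the trace has bounded rank and norm.

For smooth $\varphi$ we seek the solution of $(\D_\eta+\Pi)\psi=(\varphi,0)$ in the form $\psi=(\psi_1,e_\eta\psi_2)$. Applied to $e_\eta$ times a fixed smooth function, $\Pi_2$ gives $O(|\eta|^{-j})$ for all $j$. Without this term the equations are
$$
(\bar\partial_E+\mu+\Pi_1)\psi_1-B^\ast\psi_2=\varphi,\qquad
B\psi_1+(\partial_{E'}+\lambda+\eta)\psi_2=0 .
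$$
They have a solution in formal power series in $\eta^{-1}$ with smooth coefficients, and $\psi_1=({\cal L}+\Pi_1)^{-1}\varphi$. Truncations of these series solve the true equation up to any prescribed power of $|\eta|^{-1}$. By the uniform bound on the inverse, they give an asymptotic expansion of the true solution, uniformly on $\Omega$. The right-hand side $(0,\varphi)$ is treated in the same way with $\psi=(e_{-\eta}\psi_1,\psi_2)$. So the diagonal blocks of $M_\eta$ have the asymptotic expansions $M_1$ and $M_2$, and the other blocks decay faster than any power. This proves the second assertion.

\subsection{Proof of Theorem \ref{area}}

We have $JP=QJ$. Conjugation by $J$ interchanges $\bar\partial_E$ with $\partial_{E'}$ and $B$ with $-B^\ast$. If $\lambda_0=\bar\mu_0$, we may take $\Pi_2=J\Pi_1J^{-1}$. Then $J$ conjugates $M_1(\lambda,\mu)$ into $M_2(\bar\mu,\bar\lambda)$, and $m_1=m_2$. We define $m$ as this common value at $(0,0)$.

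The constant term of $\det M_1$ vanishes exactly where $\bar\partial_E+\mu$ is not invertible. By the analytic Fredholm theorem and Lemma \ref{EN}, $m=0$ if and only if $N_\C$ is semistable. If $m<\infty$, then $\M\neq X$ by Lemma \ref{asym}.

Assume from now on that $\M\neq X$, and let $(\lambda_0,\mu_0)$ be arbitrary. The function
$$
w(\lambda+\eta,\mu)-\frac r2|t+\eta|^2+\frac r2|t|^2-\log|F_\eta(\lambda,\mu)|
$$
is pluriharmonic on $\Omega$. By Lemmas \ref{pot} and \ref{asym} it equals $\frac{r\W}{2\pi}\log|\eta|+O(1)$ on the distinguished boundary, and hence on all of $\Omega$. If holomorphic functions converge uniformly to a function which is not identically zero, the logarithms of their moduli are bounded in $L^1_{\rm loc}$. Therefore
\beq\label{L1}
w(\lambda+\eta,\mu)-\frac r2|t+\eta|^2=\Bigl(\frac{r\W}{2\pi}-m_1-m_2\Bigr)\log|\eta|+O(1)
\eeq
in $L^1_{\rm loc}$ of the interior of $\Omega$. When $m_1+m_2=\infty$, the left-hand side divided by $\log|\eta|$ tends uniformly to $-\infty$. Comparing overlapping bidiscs, we see that $m_1+m_2$ is independent of the center and of all choices. So it always equals $2m$.

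Let ${\cal R}(t)$ be the mean of $w$ over the compact torus in $X$ on which $t$ has a given value (the Ronkin function). It is plurisubharmonic and depends only on $\log|\kappa|$, so it is convex. Suppose $m<\infty$ and put $c=\frac{r\W}{2\pi}-2m$. Every set $\{|t-t_0|\leq1\}\subset X$ is covered by the translate of one fixed compact subset of $\C^2$ by $(\eta,0)$, where $\eta$ is a lattice point nearest to $t_0$. By (\ref{L1}), the convex function
$$
{\cal R}(t)-\frac r2|t|^2+\frac r2|t-t_0|^2-c\log|t_0|
$$
has bounded $L^1$-norm on the disc $|t-t_0|\leq1$ as $t_0\to\infty$. Hence its value at the center is bounded, that is,
\beq\label{ronkin}
{\cal R}(t)=\frac r2|t|^2+\frac{r\W-4\pi m}{2\pi}\log|t|+O(1).
\eeq
For $m=\infty$ we get instead $({\cal R}-\frac r2|t|^2)/\log|t|\to-\infty$.

By the Poincar\'e--Lelong formula, the area measure of $\M$ is $\frac1{2\pi}\Delta w$. On functions of $t$ we have $\Delta=2\Delta_t$. The volume element of $X$ is $d^2t\,d^2\mu$, where $\mu$ runs over a torus of area $\pi$. So the image of the area measure under $t$ is $\Delta_t{\cal R}$, and Jensen's formula gives
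$$
\int_1^R\Area(\rho)\frac{d\rho}\rho=\int_0^{2\pi}\bigl({\cal R}(Re^{i\theta})-{\cal R}(e^{i\theta})\bigr)d\theta .
$$
The asymptotics of ${\cal R}$ now yield the last two assertions. Theorem \ref{area} is proved.

\begin{corollary}\label{converse}
Let $g$ be a diffeomorphism between domains in $\R^n$, $n\geq3$. If $\M(g\circ f)=\M(f)$ in $\mathrm{Hom}(\pi_1(T),\C^\ast)$, with multiplicities, for all embedded tori $f$, then $g$ is conformal.
\end{corollary}

{\it Proof}. The divisor determines $w$ up to a pluriharmonic function and ${\cal R}$ up to an affine one. By (\ref{ronkin}), $\W(g\circ f)=\W(f)$ whenever both normal bundles are semistable.

Let $f$ be a Clifford torus of revolution in a three-dimensional subspace, and let $L=dg(x_0)$. As $\varepsilon\to0$, the tori $\varepsilon^{-1}(g(x_0+\varepsilon f)-g(x_0))$ converge smoothly to $Lf$. Since semistability is open, $\W(Lf)=\W(f)=2\pi^2$. By \cite{MN}, an embedded torus in $\R^3$ with $\W=2\pi^2$ is a conformal image of the Clifford torus. So both $f$ and $Lf$ lie on irreducible quartics with leading form $|x|^4$. Hence $|Lx|$ is proportional to $|x|$ on every three-dimensional subspace, and $L$ is conformal.

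\section{Examples}

\subsection{Tori in $\R^5$ with $m=2$}

\begin{theorem}\label{defect}
Every immersion of the torus into $\R^5$ is a $C^1$-limit of smooth immersions with $m=2$. For these immersions $\M$ is a curve of renormalized area $2\W-8\pi$.
\end{theorem}

{\it Proof}. The normal bundle has rank $3$ and is stably trivial, hence trivial. Let $\xi=(\xi_1,\xi_2,\xi_3)$ be an orthonormal normal frame and $A=\xi^\top d\xi$ its connection form. Through $so(3)=su(2)$, the form $A$ defines a connection $\nabla$ on the bundle $\Sigma=T\times\C^2$ of normal spinors. This bundle has a parallel quaternionic structure $\sigma\mapsto\sigma^\ast$ with $\langle\sigma,\sigma^\ast\rangle=0$. By the proof of Lemma \ref{EN} and Schur's lemma, $E=\Sigma\otimes\ell$, where $\ell$ is a line bundle of degree $0$ with a unitary connection.

\medskip
1) {\it A criterion for $m=2$.} Suppose that $\Sigma$ has a holomorphic line subbundle of degree $1$. Then every twist of $\Sigma$ by a line bundle of degree $0$ has a one-dimensional space of holomorphic sections. Let $\sigma\neq0$ be a holomorphic section of $\Sigma$. We claim that $m=2$ if
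\beq\label{I}
I=\int_T\langle\nabla_z(\bH\sigma),\bH\sigma^\ast\rangle\,d\vol\neq0 .
\eeq

Choose $\mu_0$ so that $\bar\partial_\ell+\mu_0$ annihilates a nowhere vanishing section $s$. The kernels of $\bar\partial_E+\mu_0$ and of its adjoint are spanned by $\psi=\sigma\otimes s$ and $\psi'=\sigma^\ast\otimes s/|s|^2$. We compute $m=m_1$ at the point $(\bar\mu_0,\mu_0)$, with $\Pi_1=\langle\,\cdot\,,\psi\rangle_{L^2}\,\psi'$.

Since $B^\ast B$ is a scalar function, $\bar\partial_E+\mu+\eta^{-1}B^\ast B$ is a twist of degree $0$ and has a kernel for all $\mu$ and $\eta$. So $M_1$ has no terms of orders $0$ and $1$. By (\ref{formal}), its coefficient of order $2$ at $\mu_0$ is a nonzero multiple of
$$
\langle(\partial_{E'}+\lambda)B\psi,B\psi'\rangle_{L^2}.
$$
For a section $\varphi$ of $E$ we have $\partial_{E'}(f_z\varphi)=f_z(P\partial+2\alpha_z)\varphi$. Since $\langle\bH\sigma,\bH\sigma^\ast\rangle=0$, the terms with $\lambda$, $\alpha_z$, and the derivative of $s$ drop out. What remains is $I/4$, and the claim follows.

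\medskip
2) {\it Changing the normal connection.} We use Nash's twists \cite{Nash}, with an amplitude which affects the normal connection but, in the limit, not the metric. Let $\theta$ be one of the two angular coordinates on $T$, let $c>0$ be a smooth function, and put
$$
f_k=f+k^{-3/2}b\,(\xi_1\cos k\theta+\xi_2\sin k\theta),\qquad b=\frac{\sqrt{2c}}{|d\theta|},
$$
where $k$ is a large integer. In this step $O(k^{-a})$ stands for $k^{-a}$ times a smooth function of the point, of $k^{-1/2}$, and of the angle $k\theta$. Its differential is thus $O(k^{1-a})$.

Let $q=(-\sin k\theta,\cos k\theta,0)^\top$ and $q'=(-\cos k\theta,-\sin k\theta,0)^\top$. Then
$$
df_k=df+k^{-1/2}b\,\xi q\,d\theta+O(k^{-3/2}).
$$
The metric changes by $k^{-1}b^2d\theta^2+O(k^{-3/2})$. So both the immersions and their metrics converge in $C^1$. The normal space of $f_k$ is spanned by the columns of $\xi+y$, where
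$$
y=-k^{-1/2}b\,(\mathrm{grad}\,\theta)\,q^\top+O(k^{-3/2})
$$
has columns tangent to $f$. We take the frame $(\xi+y)(1+y^\top y)^{-1/2}$. Using $\xi^\top dy=-d\xi^\top y$, we find its connection form:
\beq\label{twist}
A+\frac12(y^\top dy-dy^\top y)+O(k^{-1/2})=A+c\,d\theta\,\epsilon_{12}+O(k^{-1/2}).
\eeq
Here $\epsilon_{ij}=-\epsilon_{ji}$ is the elementary skew matrix with $1$ in position $(i,j)$.

In the new frame $\bH_k=\frac12k^{1/2}b|d\theta|^2q'+O(1)$. We have $dq'=-kq\,d\theta$, and the Clifford product $q'q$ equals $-\xi_1\xi_2$. Hence, for any complex tangent vector $Y$ and any section $\sigma$, the connection of $f_k$ satisfies
\beq\label{lead}
\begin{split}
\Bigl|k^{-2}\langle\nabla_Y(\bH_k\sigma),\bH_k\sigma^\ast\rangle
+\frac c2|d\theta|^2d\theta(Y)\langle\xi_1\xi_2\sigma,\sigma^\ast\rangle\Bigr|\\
\leq Ck^{-1/2}|Y|\,|\sigma|\,(|\sigma|+|d\sigma|).
\end{split}
\eeq
These estimates are uniform over compact smooth families of $f$, $\xi$, and $c$. Any ordered pair of frame vectors may replace $(\xi_1,\xi_2)$.

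\medskip
3) {\it The construction.} Fix the given immersion $f$ and its flat coordinate $z$. Choose a smooth splitting $\Sigma=L\oplus L^\perp$ with $\deg L=1$, an $SU(2)$-connection $A_0$ preserving it, and a nonzero $A_0$-holomorphic section $\sigma_0$ of $L$. No line in $\C^2$ is invariant under $su(2)$, so one of the functions $\langle\xi_i\xi_j\sigma_0,\sigma_0^\ast\rangle$ is not identically zero, say the one with $(i,j)=(1,2)$. Fix an angle $\theta$. As $\theta_z$ has no zeros, we can choose $c>0$ with
$$
I_0=\int_Tc\,|d\theta|^2\,\theta_z\,\langle\xi_1\xi_2\sigma_0,\sigma_0^\ast\rangle\,d\vol\neq0 .
$$

The bundle $\mathrm{Hom}(L,L^\perp)$ has negative degree, so its $\bar\partial$-operator is injective. Let ${\cal H}$ be a finite-dimensional space of smooth $(0,1)$-forms complementary to the image. Consider a connection $A_0+\omega$, where $\omega$ has blocks $\omega_{ij}$, and a conformal structure with $(0,1)$-vector field $\partial_{\bar z}+\varkappa\partial_z$. The graph of $u:L\to L^\perp$ is holomorphic for these data exactly when the left-hand side of
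$$
(\nabla^{A_0}u+\omega_{21}+\omega_{22}u-u\omega_{11}-u\omega_{12}u)(\partial_{\bar z}+\varkappa\partial_z)=h(\partial_{\bar z})
$$
vanishes. By the implicit function theorem, for $(\omega,\varkappa)$ small in $C^0$ this equation has a unique small solution $(u,h)\in W^{1,4}\times{\cal H}$, which depends continuously on $(\omega,\varkappa)$. For $\varkappa=0$ and $\omega=\beta-\beta^\ast$ with $\beta\in{\cal H}$, the solution is $(0,\beta)$.

Let $\beta$ range over a small closed ball about $0$ in ${\cal H}$. Write
$$
A_0+\beta-\beta^\ast-A-c\,d\theta\,\epsilon_{12}
$$
as a sum of twelve forms $c'\,d\theta'\,\epsilon_{ij}$, where $\theta'$ is one of the two angles, $i\neq j$, and $c'>0$ depends smoothly on $\beta$. Apply the twelve corresponding twists and then the twist with $c\,d\theta\,\epsilon_{12}$, choosing each frequency after the preceding ones. We obtain a continuous family of immersions $f_\beta$. They and their metrics are as $C^1$-close as we like to $f$ and its metric. By (\ref{twist}), their connections are as $C^0$-close as we like to $A_0+\beta-\beta^\ast$. We may also make the constant $Ck^{-1/2}$ in (\ref{lead}) for the last twist as small as we like.

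The map which sends $\beta$ to the element $h$ belonging to $f_\beta$ is then uniformly close to the identity. By Brouwer's theorem it has a zero, which lies close to $0$. For this $\beta$ the graph of $u$ is a holomorphic line subbundle of degree $1$; it is smooth by elliptic regularity.

Letting all errors tend to zero, we get a sequence of immersions which have such a subbundle and converge to $f$ in $C^1$. Their metrics converge in $C^1$, and their connections converge to $A_0$ in $C^0$. By the Schauder estimates for the Beltrami equation, their flat vector fields $\partial_z$, suitably normalized, converge uniformly. Their $\bar\partial$-operators on $\Sigma$ converge in norm from $W^{1,4}$ to $L^4$, and the kernel of the limit is spanned by $\sigma_0$. So suitably normalized holomorphic sections converge to $\sigma_0$ in $W^{1,4}$. Now (\ref{lead}) gives $k^{-2}I\to-I_0/2\neq0$, where $k$ is the last frequency. Thus (\ref{I}) holds for all sufficiently late terms of the sequence, and the theorem is proved.

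\medskip
{\sc Remark.} We do not determine all values taken by $m$, nor whether $m=\infty$ forces $\M=X$.

\subsection{Gluing many points of the spectral curve}\label{ex2}

Here $n=4$, the operator is $\D^+$, conformal transformations preserve orientation, and the area of $T$ is not normalized. Let $\Lambda=2\pi\cdot5^l(\Z+i\Z)$ with $l\geq0$, write $z=x+iy$, and consider the system
\beq\label{sys}
\partial\chi_2=e^{i(x+y)}\partial\chi_1,\qquad\bar\partial\chi_2=-e^{i(x+y)}\bar\partial\chi_1 .
\eeq
It is invariant under $\chi\mapsto\chi^\ast=(-\bar\chi_2,\bar\chi_1)$, and it has constant coefficients in the unknowns $\chi_1$ and $e^{-i(x+y)}\chi_2$. On the exponential $e^{i(k_1x+k_2y)}$ its determinant vanishes simply along the smooth conic
$$
(2k_1+1)^2+(2k_2+1)^2=2 .
$$
The points of the conic over $\kappa=1$ correspond to the $8l+4$ representations of $2\cdot5^{2l}$ as a sum of two squares. They give a basis $v_a,v_a^\ast$, $1\leq a\leq4l+2$, of the periodic solutions, in which we take $v_1=(1,0)$ and $v_2=(e^{-ix},-ie^{iy})$.

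For small $\delta>0$ put
$$
\chi^0=v_2+\delta\sum_{a\geq3}(v_a+v_a^\ast),
$$
and let ${\bf f}$ be the matrix with columns $\chi^0$ and $(\chi^0)^\ast$. It has the form (\ref{quat}). It is close to a covering of the Clifford torus, so it defines an immersion $f$. By (\ref{sys}), the images of ${\bf f}_z$ and ${\bf f}_{\bar z}$ are spanned by $(1,\pm e^{i(x+y)})$. In particular $\det{\bf f}_z=0$, and $f$ is conformal.

Under the substitution $\chi={\bf f}\psi-\psi'$, the equation $d\psi'={\bf f}\,d\psi$ becomes $d\chi=d{\bf f}\,\psi$. This has a solution $\psi$ exactly when $\chi$ satisfies (\ref{sys}), and the solution is unique. So $\V(f)$ is the solution space of (\ref{sys}). By Fourier expansion and the proof of Lemma \ref{fitting}, each $\V^\ast_\kappa$ is the sum of the local rings of the conic at the points over $\kappa$. Thus Corollary \ref{glue} applies.

The plane $V_\infty$ is spanned by $v_1$ and $v_1^\ast$. Hence the spectral curve of $f$ is the smooth conic.

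For a finite point $p$ the plane $V_p$ is spanned by the columns of ${\bf f}-{\bf p}$. Let $(p_1,p_2)$ be the first column of ${\bf p}$. In this basis of $V_p$, the coordinates along $v_1,v_1^\ast,v_2,v_2^\ast$ and along $v_a,v_a^\ast$ for $a\geq3$ are the linear forms
$$
(-p_1,\bar p_2),\quad(-p_2,-\bar p_1),\quad(1,0),\quad(0,1),\quad(\delta,-\delta),\quad(\delta,\delta).
$$
A diagonal matrix preserves $V_p$ exactly when the nonzero forms in this list are eigenvectors of a single $2\times2$ matrix, with the corresponding diagonal entries as eigenvalues. Three distinct eigendirections force that matrix to be scalar. For a transformation which sends $p$ to infinity we obtain the following.

\medskip
A) {\it Let $l\geq1$.} For every $p\neq0,\infty$, all $8l+4$ points of the conic over $\kappa=1$ are glued into one point.

\medskip
B) {\it Let $l=0$}, so that $f$ is the Clifford torus. The curve stays smooth exactly for $p=0,\infty$. It acquires two double points if just one of $p_1,p_2$ vanishes; this includes the stereographic projection considered in \cite{GT,MT}. For all other $p$ the four points are glued into one.

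\end{document}
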